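\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\sH}{\mathscr H}
\newcommand{\E}{\mathsf E}
\newcommand{\h}{\mathsf h}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\Aff}{\mathrm{Aff}}
\DeclareMathOperator{\TSym}{TSym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\val}{val}
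\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Integral Eisenstein classes]{Integral Eisenstein classes, elliptic Soul\'e elements and the Kubert--Lang relations in higher weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kings identified the $\ell$-adic Eisenstein classes on $Y(N)$, modified by an auxiliary integer $c$, with elliptic Soul\'e elements. We remove the modification by computing the Eisenstein classes themselves modulo integral classes, and we prove a converse. The outcome is an exact description of $H^1(Y(N),\TSym^k\sH(1))$ modulo torsion, for all $N\ge3$, all $k\ge1$ and all primes $\ell$. At the primes dividing $N$ it is given by congruences of degree $k+2$, which extend the quadratic relations of Kubert and Lang. In general the lattice is strictly larger than the span of the elliptic Soul\'e elements. We apply this to the image of the cup-product construction on integral classes and to the integrality of Eisenstein symbols in motivic cohomology.
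\end{abstract}
\maketitle

\section*{Introduction}

The comparison theorem of Kings \cite{Ki15} says that, for an auxiliary integer $c$, a certain combination of the Eisenstein classes at $t$ and $ct$ is obtained from Kato's elliptic units by Soul\'e's twisting construction. Kings deduced from it the residues of the Eisenstein classes and the formula for the cup-product construction of \cite{HK99}. The Soul\'e elements have coefficients in the $\Z_\ell$-sheaf $\TSym^k\sH$, so his theorem also produces integral classes. This paper has two aims. The first is a comparison which no longer involves $c$. The second is to find \emph{all} integral classes.

The comparison theorem has been extended to commutative group schemes \cite{Ki16}, applied to Rankin convolutions \cite{KLZ} and put into adelic form \cite{Sh23}. These works use an auxiliary datum like $c$ to construct integral classes, and they do not determine which classes are integral.

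For $k=0$ the question is about modular units, and the answer is classical. Up to square roots every modular unit is a product of Siegel functions, and the level of such a product is governed by quadratic relations \cite{Ku77,Ku81,KL81}; see also \cite{St85,Str23}. For $k>0$ the closest results that we know concern the denominators of eigenclasses in Betti cohomology. Harder found the denominator for $\SL_2(\Z)$, and a complete proof is given by Bekki and Sakamoto \cite{BS24}. Kaiser treated $\Gamma_1(p)$ for $\ell\nmid p(p-1)$ (see the account in \cite{BS24}). The question of higher weight cuspidal class groups was recently raised by Brunault \cite{Br26}. Here we determine the whole lattice on $Y(N)$, in arithmetic as well as in Betti cohomology, including the primes dividing $N$ and the prime $2$. Other modular curves and abelian schemes of higher dimension are not treated.

There are three steps. We first write the Eisenstein class as a primitive, on the punctured elliptic curve, of the cocycle which integrates over triangles. This is a variant of the metabelian construction of Bloch and Nakamura \cite{Na95}, and it allows us to read off the denominators. Next we bound the lattice from above by $q$-expansions. The use of leading coefficients and bounded denominators in this step is due to Kubert and Lang \cite[Ch.~4]{KL81}. Finally, for $\ell\nmid N$ we use a Hecke operator at $\ell$ in the manner of Hida \cite{Hi86}.

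Section \ref{sec:results} contains the precise statements.

\tableofcontents

\section*{Notations}

Fix $N\ge3$, $k\ge1$ and a prime $\ell$, and put $n=\ord_\ell N$. Let $\cE\to Y(N)$ be the universal elliptic curve with level $N$ structure over $\Q$, with unit section $e$ and $\ell$-adic Tate module $\sH$. We take a base point on the component of $Y(N)(\mathbb C)$ uniformized by $\Gamma(N)$ and identify the period lattice with $\Z^2$ by $(a,b)\mapsto a\tau+b$. Then the stalk of $\sH$ is $H=\Z_\ell^2$, with coordinates $x=(x_1,x_2)$, and $\cE[N]=(\Z/N\Z)^2$. The group $\Pi=\pi_1(Y(N))$ acts on $H$ through its quotient
\[
G=\{\gamma\in\GL_2(\Z_\ell)\mid\gamma\equiv1\bmod N\},
\]
and $\Gamma(N)$ is dense in $G\cap\SL_2(\Z_\ell)$.

Let $\Omega_k$ be the module of forms $\omega=P\,dx_1\wedge dx_2$ with $P\in\Z_\ell[x_1,x_2]$ homogeneous of degree $k$. We put
\[
M=\TSym^kH(1)=\Hom(\Omega_k,\Z_\ell),\qquad W=M\otimes\Q_\ell/\Z_\ell,
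\]
with $(\gamma m)(\omega)=m(\gamma^*\omega)$, and
\[
V(N)=H^1(Y(N),\TSym^k\sH_{\Q_\ell}(1))=H^1(\Pi,M)\otimes\Q_\ell .
\]
A class $\xi\in V(N)$ is \emph{integral} if it comes from $H^1(\Pi,M)$. It is \emph{geometrically integral} if its restriction to $\Gamma(N)$ comes from $H^1(\Gamma(N),M)$. These classes form lattices $L(N)\subset L_\geo(N)$. The image $\bar\xi$ of $\xi$ in $H^1(\Pi,W)$ is its \emph{polar part}. It vanishes exactly for $\xi\in L(N)$, and it vanishes on $\Gamma(N)$ exactly for $\xi\in L_\geo(N)$.

Let $K=\Q(\zeta_N)$. A cusp is given by a level structure on the Tate curve over $K((q^{1/N}))$, and $\infty$ by $(a,b)\mapsto q^{a/N}\zeta_N^b$. The residue at a cusp is the restriction to inertia, followed by $\TSym^k$ of the quotient map $\sH\to\Z_\ell$ of the Tate curve. It is $k!$ times the residue of \cite{Ki15}. Polar parts have residues in $\Q_\ell/\Z_\ell$. Finally, $B_j(X)$ and $B_j$ are the Bernoulli polynomials and numbers.

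\section{Statement of the main results}\label{sec:results}

\subsection{The comparison theorem of Kings}

For $0\ne t\in(\Z/N\Z)^2$ put $\E(t)=-N\Eis^k_{\Q_\ell}(t)\in V(N)$, where $\Eis^k_{\Q_\ell}(t)$ is the class of \cite{Ki15}. Let $c>1$ be prime to $6\ell N$, and let ${}_c\vartheta$ be Kato's norm compatible unit with divisor $c^2(e)-\cE[c]$. The elliptic Soul\'e element ${}_ce_k(t)\in H^1(\Pi,M)$ is given modulo $\ell^r$, after pull-back to $Y(d)$ with $d=\ell^rN$, by
\begin{equation}\label{eq:soule}
\sum_{v\in(\Z/d\Z)^2,\ v\equiv t\bmod N}\partial_r\bigl({}_c\vartheta(v/d)\bigr)\otimes v^{\otimes k},
\end{equation}
where $\partial_r$ is the Kummer map. By \cite[Theorem 4.7.1, Corollary 5.2.3]{Ki15},
\begin{gather}
{}_ce_k(t)=c^2\E(t)-c^{-k}\E(ct)\quad\text{in }V(N),\label{eq:kings}\\
\res_\infty\E(a,b)=\frac{N^{k+1}}{k+2}B_{k+2}\bigl(\{a/N\}\bigr).\label{eq:res}
\end{gather}
The residues at the other cusps follow by $\GL_2(\Z/N\Z)$-equivariance. A class in $V(N)$ is determined by its residues, because the twisted parabolic cohomology has weight $-k-1\ne0$. By Beilinson's theorem \cite{Be86} all systems of residues occur, and the $\E(t)$ span $V(N)$. We define $\E(0)$ by requiring \eqref{eq:res} at all cusps.

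Let $C_d$ be the module of functions $\Z^2\to\Z_\ell$ of period $d$. For $\psi\in C_N$ put $\E(\psi)=\sum_{t\bmod N}\psi(t)\E(t)$. Write $\psi^*(x)=(-1)^k\psi(-x)$. For a prime $p$ write $p_*\psi(x)=\psi(x/p)$, extended by zero outside $p\Z^2$. Comparing residues and using the distribution relation for $B_{k+2}$, one sees that $\E(\psi)$ is compatible with pull-back to higher level, that $\E(\psi^*)=\E(\psi)$, and that $\E$ factors through
\[
\cU_N=C_N\big/\bigl\langle p_*\psi-p^k\psi\ \big|\ p\mid N,\ \psi\in C_{N/p}\bigr\rangle .
\]
Let $\cU_N^+$ be the submodule fixed by $*$, and put
\[
S(N)=\tfrac12\E(\cU_N^+)\supset\E(C_N).
\]

\subsection{The lattice of integral classes}

The following theorem is our main result.

\begin{theorem}\label{thm:main}
Assume that $\ell$ is odd or that $4\mid N$. Then $L(N)=L_\geo(N)$, and every class in this lattice equals $\E(\psi)$ for some $\psi:(\Z/N\Z)^2\to\Z_\ell$. For any such function $\psi$, the class $\E(\psi)$ is integral if and only if the following holds.
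\begin{enumerate}
\item[(a)] If $\ell\mid N$: for all $i,j\ge0$ with $i+j=k+2$,
\[
\sum_{(a,b)}\psi(a,b)\,a^ib^j\in N\gcd(i,j)\,\Z_\ell .
\]
\item[(b)] If $\ell\nmid N$: \ $\displaystyle\frac{B_{k+2}}{k+2}\sum_{(a,b)}\psi(a,b)\in\Z_\ell$.
\end{enumerate}
\end{theorem}

Condition (a) does not depend on the representatives $(a,b)$. For $k=0$ it would read $\sum\psi a^2\equiv\sum\psi b^2\equiv0\bmod 2N$ and $\sum\psi ab\equiv0\bmod N$. These are the quadratic relations of Kubert and Lang.

\begin{remark}
Let $N=\ell>k+2$. By \eqref{eq:kings} the Soul\'e elements span a sublattice of $\E(C_N)$ whose quotient has one factor $\Z/\ell\Z$ for each of the $\ell+1$ lines in $\F_\ell^2$. The $k+3$ conditions (a) are independent, since a non-zero form of degree $k+2$ does not vanish on all of $\mathbb P^1(\F_\ell)$. Hence the Soul\'e elements span a sublattice of index $\ell^{\ell-k-2}$ in $L(\ell)$.
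\end{remark}

The remaining cases involve square roots. Let $N=2N_0$ with $N_0$ odd. For $0\ne u\in\F_2^2$ the lattice $H_u=\Z u+2\Z^2$ defines an isogeny $\varphi_u:\cE_u\to\cE$ of degree $2$. The curve $\cE_u$ inherits a level $N_0$ structure, and so defines a map $Y(N)\to Y(N_0)$. Pull-back along this map followed by $\varphi_{u*}$ gives $\rho_u:V(N_0)\to V(N)$.

\begin{theorem}\label{thm:two}
Let $\ell=2$ and $4\nmid N$. Then $L(N)=L_\geo(N)$, and this lattice is as follows.
\begin{enumerate}
\item If $N$ is odd, then $L(N)=\{\xi\in S(N)\mid\res_\infty\xi\in\Z_2\}$.
\item If $N=2N_0$ and $k+2$ is not a power of $2$, then $L(N)=\bigoplus_u\rho_uL(N_0)$. If $k+2$ is a power of $2$, this sum has index $2$ in $L(N)$, and the other coset contains
\[
\xi_0=(k+2)\bigl(\E(1,0)+\E(0,1)+\E(1,1)\bigr).
\]
\end{enumerate}
\end{theorem}

\subsection{The comparison without an auxiliary integer}

We write $[y_0,y_1,y_2]$ for the oriented triangle with these vertices. The integral of a polynomial form over it is a polynomial in the vertices, so it makes sense for $y_i\in\Q_\ell^2$. Put $Q(y)=y_1^2+y_1y_2+y_2^2$ for $y=(y_1,y_2)$.

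\begin{theorem}\label{thm:polar}
Let $\ell\mid N$ and let $v\in\Z^2$ represent $t\ne0$. If $\ell^n\ge3$, the polar part of $\E(t)$ is, up to a sign independent of $t$, the inflation of the cocycle $G\to W$ whose value at $\gamma$ is
\[
\omega=P\,dx_1\wedge dx_2\ \longmapsto\ \frac1{N^2}\int_{[0,v,\gamma v]}\omega+\frac12\,Q\Bigl(\frac{\gamma v-v}N\Bigr)P(v)\pmod{\Z_\ell}.
\]
If $\ell^n=2$, twice this expression gives the polar part of $2\E(t)$.
\end{theorem}

\subsection{The cup-product construction on integral classes}

A compatible system of roots of $q$ defines a tangential base point at $\infty$, and with it a splitting $H=\Z_\ell\oplus\Z_\ell(1)$. Restriction to this base point and projection to the $k$-th power of the second summand give a map
\[
\val_\infty:V(N)\to H^1(K,\Q_\ell(k+1)).
\]
For $b\not\equiv0\bmod N$ let $\tilde c_{k+1}(\zeta_N^b)$ be the cyclotomic Soul\'e--Deligne element of \cite[\S3.2]{Ki15}. It is the limit of the sums $\sum\partial_r(1-\zeta)\otimes(\zeta^N)^{\otimes k}$ over $\zeta^{\ell^r}=\zeta_N^b$. Let $\mathcal C$ be the $\Z_\ell$-span of these elements in $H^1(K,\Q_\ell(k+1))$.

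\begin{theorem}\label{thm:cusp}
If $\psi(0,0)=0$, then $\val_\infty\E(\psi)=\sum_{b\ne0}\psi(0,b)\tilde c_{k+1}(\zeta_N^b)$. If $\ell^n\ge3$, then
\[
(\res_\infty,\val_\infty)\,L(N)\subset\Z_\ell\oplus\mathcal C,
\]
with equality when $N\ne\ell^n$.
\end{theorem}

When the residue vanishes, the displayed sum is $-Nk!\,\Dir_\ell(\psi)$ by \cite[Theorem 1.2.2]{Ki15}. So for $3\le\ell^n<N$ the cup-product construction, in this normalization, maps the integral classes of residue zero exactly onto $\mathcal C$. The first formula of the theorem is a mild extension of that of Kings (compare \cite{HK99,Na99}). The new assertion is the second one.

\section{Eisenstein classes modulo integral classes}

In this section we prove Theorem \ref{thm:polar} and derive the congruences (a) from it. Throughout, $\ell\mid N$ and $v\in\Z^2$ represents $t\ne0$.

\subsection{The area cocycle}

The fibre over $t$ of the tower $[\ell^r]:\cE\to\cE$ is identified, by multiplication with $N$, with the coset $v+NH$. The group $\pi_1(\cE,t)$ acts on it through the affine group $\Aff=NH\rtimes G$. The subgroup $t_*\Pi$ acts by linear maps.

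Let $R$ be the $\Q_\ell$-dual of the space of all polynomial $2$-forms, with the weak topology and its $\Aff$-action. A measure on $v+NH$ defines the functional $P\,dx_1\wedge dx_2\mapsto\int P$. This maps the module of measures, twisted by $\Z_\ell(1)$, equivariantly to $R$. For $y\in H$ put
\[
J_y(g,g')(\omega)=N^{-2}\int_{[y,\,gy,\,gg'y]}\omega\qquad(g,g'\in\Aff).
\]
By Stokes' formula $J_y$ is a continuous $2$-cocycle. Moreover $J_0-J_v=d\beta$, where $\beta(g)$ is $N^{-2}$ times integration over the quadrilateral with vertices $0,g0,gv,v$. We write $J=J_v$.

Put $x=v+Nw$ and identify $R$ with $\Q_\ell[[Z_1,Z_2]]$ by $\mu\mapsto\mu(e^{w\cdot Z}dx_1\wedge dx_2)$. The Dirac measure $\delta_v$ becomes $1$. The map $w\mapsto y+\gamma w$ acts by $f(Z)\mapsto\det\gamma\cdot e^{y\cdot Z}f(\gamma^tZ)$. If $y,y'$ are the $w$-coordinates of $gv$ and $gg'v$, then
\[
J(g,g')=\det(y,y')\sum_{a,b\ge0}\frac{(y\cdot Z)^a(y'\cdot Z)^b}{(a+b+2)!}.
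\]
Denominators will be measured by the compact $\Aff$-modules
\[
R_s=\Bigl\{\sum_\nu a_\nu Z^\nu\ \Big|\ \ord_\ell a_\nu\ge-\frac{|\nu|+s}{\ell-1}\Bigr\}\qquad(s\in\Z).
\]
Recall that $\ord_\ell m!\le(m-1)/(\ell-1)$ for $m\ge1$. Hence $\epsilon(Z_i)=(e^{Z_i}-1)/Z_i$ is a unit of the ring $R_0$, and $J(g,g')\in\det(y,y')R_1$. With $U_i=e^{Z_i}-1$ we have $f\in R_s$ if and only if $U_if\in R_{s-1}$.

\subsection{A primitive on the punctured elliptic curve}

The group $\Pi^0=\pi_1(\cE\setminus e,t)$ is an extension of $\Pi$ by a free profinite group $\Phi$ of rank two. Choose generators $\alpha_1,\alpha_2$ of $\Phi$ which act on $w$ as the unit translations, and such that $\iota=\alpha_1\alpha_2\alpha_1^{-1}\alpha_2^{-1}$ generates an inertia group at $e$. Let $D$ be its decomposition group, so that $\Pi^0=\Phi D$. The section $e$ lifts to the unit section of the tower, and this singles out a point of $v+NH$ fixed by $D$. After conjugating by $\Phi$ we may assume that this point is $v$.

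The series $\epsilon(Z_1)\epsilon(Z_2)-1$ lies in $R_0$ and has no constant term. So we can fix $f_1,f_2\in R_1$ with
\[
U_1f_2-U_2f_1=\epsilon(Z_1)\epsilon(Z_2)-1 .
\]
Comparing linear terms gives $f_2(0)=-f_1(0)=1/2$.

\begin{proposition}
There is a continuous map $\sigma:\Pi^0\to R$ with
\begin{equation}\label{eq:sigma}
\sigma(gg')=\sigma(g)+g\sigma(g')-J(g,g'),
\end{equation}
such that $\sigma(\alpha_i)=f_i$, $\sigma(\iota)=-1$ and $\sigma(\Phi)\subset R_1$. For $g\in D$ one has
\begin{equation}\label{eq:sigmaD}
U_1\sigma(g)=g\,\sigma(g^{-1}\alpha_1g)-\sigma(\alpha_1).
\end{equation}
\end{proposition}

\begin{proof}
Make $R\times\Aff$ a group by $(r,g)(r',g')=(r+gr'-J(g,g'),gg')$. Then \eqref{eq:sigma} says that $\tilde\sigma=(\sigma,\cdot)$ is a homomorphism to this group lifting $\Pi^0\to\Aff$. The subgroup $R_1\times\Aff$ is profinite, so the values $f_i$ define $\tilde\sigma$ on $\Phi$. The integral of $e^{w\cdot Z}$ over the unit square is $\epsilon(Z_1)\epsilon(Z_2)$. Therefore
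\[
\sigma(\iota)=\sigma(\alpha_1\alpha_2)-\sigma(\alpha_2\alpha_1)=U_1f_2-U_2f_1-\epsilon(Z_1)\epsilon(Z_2)=-1 .
\]

We claim that each $g\in\Pi^0$ has a unique lift $\tilde g$ with $\tilde g\,\tilde\sigma(\alpha)\tilde g^{-1}=\tilde\sigma(g\alpha g^{-1})$ for all $\alpha\in\Phi$. Uniqueness holds because $R^\Phi=0$. For existence it suffices to treat $g\in D$. Take any lift $\tilde g$. The homomorphism $\alpha\mapsto\tilde g\,\tilde\sigma(g^{-1}\alpha g)\tilde g^{-1}$ differs from $\tilde\sigma$ by a cocycle $b:\Phi\to R$. The element $g$ acts both on the inertia group and on $\delta_v$ by the cyclotomic character, so $b(\iota)=0$. This means $U_1b(\alpha_2)=U_2b(\alpha_1)$. Hence $b(\alpha_i)=U_ir$ for some $r\in R$, that is, $b$ is a coboundary. Changing $\tilde g$ by an element of $R$ proves the claim.

By uniqueness, $g\mapsto\tilde g$ is a homomorphism extending $\tilde\sigma$. For $g\in D$ apply \eqref{eq:sigma} to $\alpha_1g=g(g^{-1}\alpha_1g)$. Both triangles are degenerate since $gv=v$, and we obtain \eqref{eq:sigmaD}. This formula gives continuity on $D$, and hence on $\Phi D$.
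\end{proof}

\subsection{Comparison with the elliptic Soul\'e elements}

Put $\sigma_0=\sigma+\beta$, so that $d\sigma_0=J_0$. The cocycle $J_0$ vanishes on linear maps. So $\sigma_0$ is a cocycle on $t_*\Pi$, and its restriction to forms of degree $k$ is a class in $V(N)$.

\begin{proposition}\label{prop:comp}
This class is $\pm\E(t)$, with a sign independent of $t$.
\end{proposition}

\begin{proof}
Choose $c\equiv1\bmod N$. Then $[c]:\cE\setminus\cE[c]\to\cE\setminus e$ is \'etale and fixes $t$. Its lift to the tower acts on $v+NH$ by $x\mapsto cx$. Define a cochain on $\pi_1(\cE\setminus\cE[c],t)$ by
\[
\sigma_c(g)(P\,dx_1\wedge dx_2)=\sigma_0([c]_*g)\bigl(P(x/c)\,dx_1\wedge dx_2\bigr).
\]
The element $[c]_*g$ acts as $cgc^{-1}$. A change of variables gives $d\sigma_c=c^2J_0$, so $c^2\sigma_0-\sigma_c$ is a cocycle.

An inertia group $I$ at a point $s\in\cE[c]$ determines a point $x_I\in v+NH$, namely the one given by the $c$-torsion lift of $s$ to the tower. We orient all inertia groups as $\iota$. On the generator of $I$, the cochain $\sigma_c$ has the value $-\delta_{x_I}$. The cochain $\sigma_0$ has the value $-\delta_{x_I}$ if $s=e$, and $0$ otherwise.

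Let $\Theta_c$ be the limit of the Kummer classes of ${}_c\vartheta$ in the tower \cite[\S4.6]{Ki15}, with coefficients mapped to $R$. By construction the degree $k$ part of $t^*\Theta_c$ is ${}_ce_k(t)$. On each layer of the tower the divisor of ${}_c\vartheta$ is $c^2(e)-\cE[c]$. Hence $c^2\sigma_0-\sigma_c$ and $\pm\Theta_c$ agree on all inertia groups, with a sign depending only on the orientation. Their difference comes from $H^1(\pi_1(\cE),R)$. This group is zero, because $U_1,U_2$ is a regular sequence and so the translations have no $H^0$ and no $H^1$ on $R$.

On $t_*\Pi$ the map $[c]_*$ is the identity, so there $\sigma_c=c^{-k}\sigma_0$ in degree $k$. Thus $c^2-c^{-k}$ times our class is $\pm{}_ce_k(t)$. Now apply \eqref{eq:kings}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:polar}}

\begin{lemma}\label{lem:D}
Let $m=\min(2,n(\ell-1))$. Then $\sigma(D)\subset R_{2-m}$.
\end{lemma}

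\begin{proof}
The module $R'=\Z_\ell+R_{1-m}$ is $\Aff$-stable and contains $NR_1$ and $\sigma(\iota)$. So $\sigma|_\Phi$ factors through $\Phi^{\mathrm{ab}}$ modulo $R'$. If $\alpha\in\Phi$ translates $w$ by $y$, then
\[
\sigma(\alpha^N)=\sum_{a=0}^{N-1}e^{ay\cdot Z}\sigma(\alpha)=N\,\frac{\epsilon(Ny\cdot Z)}{\epsilon(y\cdot Z)}\,\sigma(\alpha)\in NR_1 .
\]
Also $J(\alpha_1,\alpha^N)\in NR_1$. Hence $\sigma(\alpha_1\alpha^N)\equiv\sigma(\alpha_1)\bmod R'$.

An element $g\in D$ acts trivially on $\Phi^{\mathrm{ab}}/N=\cE[N]$ and on $R_1/NR_1$. By \eqref{eq:sigmaD} we get $U_1\sigma(g)\in R'$. This series has no constant term, so it lies in $R_{1-m}$.
\end{proof}

Let $g\in t_*\Pi$ act by $\gamma\in G$, and write $g=\alpha g'$ with $\alpha\in\Phi$ and $g'\in D$. Then $\alpha$ translates $w$ by $y=(\gamma v-v)/N$, and
\[
\sigma_0(g)=-N^{-2}\int_{[0,v,\gamma v]}+\;\sigma(\alpha)+\alpha\,\sigma(g').
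\]
For $\omega\in\Omega_k$, the terms of degree $j$ in $P(v+Nw)$ are divisible by $N^j$. Their contribution to $f(\omega)$, for $f\in R_s$, has valuation at least $nj-(j+s)/(\ell-1)$.

Suppose $\ell^n\ge3$, so that $m=2$. Then $R_0$ takes integral values on $\omega$, and $f(\omega)\equiv f(0)P(v)\bmod\Z_\ell$ for $f\in R_1$. By Lemma \ref{lem:D} only the constant term of $\sigma(\alpha)$ matters. It is integral if $\ell$ is odd. For $\ell=2$ it lies in $\frac12\Z_2$. Modulo $\Z_2$ it equals $\frac12$ on $\alpha_1$ and $\alpha_2$, and by \eqref{eq:sigma} it fails to be additive by $\frac12\det(y,y')$. It is therefore $\frac12Q(y)$.

If $\ell^n=2$, then $\sigma(g)\in R_1$, and $R_1$ takes values in $\frac12\Z_2$ on $\omega$. In both cases the theorem follows from Proposition \ref{prop:comp}. \qed

\subsection{The congruences}

A \emph{cycle} of a subgroup $G'\subset G$ is a finite sum $z=\sum\gamma_i\otimes\omega_i$ with $\gamma_i\in G'$, $\omega_i\in\Omega_k$ and $\sum(\gamma_i^*-1)\omega_i=0$. A cocycle $b:G'\to W$ takes the value $\sum b(\gamma_i)(\omega_i)$ on $z$. It is a coboundary if and only if it vanishes on all cycles. Indeed, in that case $(\gamma^*-1)\omega\mapsto b(\gamma)(\omega)$ is a well defined map on a submodule of $\Omega_k$, and it extends to $\Omega_k$ because $\Q_\ell/\Z_\ell$ is injective.

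Let $\cF$ be the module of homogeneous polynomials $F\in\Q_\ell[x_1,x_2]$ of degree $k+2$ such that $dF$ has integral coefficients. It has the basis $x_1^ix_2^j/\gcd(i,j)$, $i+j=k+2$. For $F\in\cF$, integration of $dF$ along a segment shows that $F(v)$ modulo $N\Z_\ell$ depends only on $v$ modulo $\ell^n$. Condition (a) says that $\sum_v\psi(v)F(v)\in N\Z_\ell$ for all $F\in\cF$.

For a cycle $z$ write $\gamma_i=1+NX_i$ and $\omega_i=P_i\,dx_1\wedge dx_2$, and put
\[
F_z(x)=\frac1N\sum_i\int_{[0,x,\gamma_ix]}\omega_i,\qquad F'_z(x)=F_z(x)+\frac N2\sum_iQ(X_ix)P_i(x).
\]
The cocycle of Theorem \ref{thm:polar} takes the value $F_z'(v)/N$ on $z$.

\begin{lemma}\label{lem:F}
The polynomials $F_z$ and $F'_z$ lie in $\cF$. If $\ell^n\ge3$, every $F\in\cF$ equals $F'_z$ for some cycle $z$ of $G\cap\SL_2(\Z_\ell)$.
\end{lemma}

\begin{proof}
Put $\eta_i=P_i(x_1dx_2-x_2dx_1)/(k+2)$. Then $d\eta_i=\omega_i$, and $\eta_i$ vanishes on lines through $0$. So $NF_z=\sum_i\int_x^{\gamma_ix}\eta_i$. The map $\omega\mapsto\eta$ is $\GL_2$-equivariant, so $\sum(\gamma_i^*-1)\eta_i=0$. The homotopy formula for $\gamma_{i,s}=1+sNX_i$ now gives
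\[
dF_z=-\sum_i\int_0^1P_i(\gamma_{i,s}x)\det(X_ix,\gamma_{i,s}dx)\,ds .
\]
Since $N^j/(j+1)\in\Z_\ell$, the first assertion follows. If $\ell^n\ge3$, then $N/2$ and the numbers $N^j/(j+1)!$ for $j\ge1$ are divisible by $\ell$. Hence
\begin{equation}\label{eq:dF}
dF'_z\equiv-\sum_iP_i\det(X_ix,dx)\pmod\ell .
\end{equation}

For the standard basis $Y_1,Y_2,Y_3$ of $\mathfrak{sl}_2(\Z)$, the forms $\det(Y_ix,dx)$ are, up to sign, $x_1dx_1$, $x_2dx_2$ and $x_1dx_2+x_2dx_1$. As $k\ge1$, they generate all integral one-forms with coefficients of degree $k+1$. Given $F\in\cF$, we can therefore write $-dF=\sum P'_i\det(Y_ix,dx)$ with integral $P_i'$. Put $\omega_i'=P_i'\,dx_1\wedge dx_2$. Applying $d$ gives $\sum\mathcal L_i\omega_i'=0$, where $\mathcal L_i$ is the Lie derivative along $Y_i$.

Let $\gamma_i=\exp(NY_i)$. Then $\gamma_i^*-1=N\mathcal L_i\,\epsilon(N\mathcal L_i)$, where $\epsilon(N\mathcal L_i)\equiv1\bmod\ell$. Also $X_i\equiv Y_i\bmod\ell$. So $z=\sum\gamma_i\otimes\epsilon(N\mathcal L_i)^{-1}\omega_i'$ is a cycle, and $F_z'\equiv F\bmod\ell\cF$ by \eqref{eq:dF}. The $F'_z$ form a submodule of $\cF$, so Nakayama's lemma finishes the proof.
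\end{proof}

\begin{corollary}\label{cor:cong}
Let $\ell^n\ge3$ and $\psi\in C_N$. The polar part of $\E(\psi)$ is inflated from $G$. If $\psi$ satisfies \textup{(a)}, then $\E(\psi)\in L(N)$. If $\E(\psi)\in L_\geo(N)$, then $\psi$ satisfies \textup{(a)}.
\end{corollary}

\begin{proof}
If $\psi(0)=0$, the polar part takes the value $\pm N^{-1}\sum\psi(v)F'_z(v)$ on a cycle $z$, and Lemma \ref{lem:F} applies. To reduce to this case, write $\delta_t$ for the characteristic function of $t\bmod N$ and consider
\begin{equation}\label{eq:psi0}
\psi_0=\delta_0-\ell^k\sum_{w\in\{0,\dots,\ell-1\}^2}\delta_{Nw/\ell}.
\end{equation}
This function is zero in $\cU_N$, and $\psi_0(0)$ is a unit. It remains to see that $\psi_0$ satisfies (a), that is, that $N^{k+1}\ell^{-2}\sum_wF(w)$ is integral for $F=x_1^ix_2^j/\gcd(i,j)$. If $ij\ne0$, then $\ord_\ell\gcd(i,j)\le k-1$. If $ij=0$, the sum over the missing variable gives a factor $\ell$, and $\ord_\ell(k+2)\le k$. In both cases $\sum_wF(w)\in\ell^{1-k}\Z_\ell$, which suffices.
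\end{proof}

\section{An upper bound from $q$-expansions}

In this section $N$ and $\ell$ are arbitrary, and we show that $L_\geo(N)\subset S(N)$.

\subsection{Half products}

Let $\cP$ be the multiplicative group of series $1+\sum_{\nu>0}a_\nu q^\nu$, where the $a_\nu$ are algebraic integers and the exponents are rational with a common denominator. It is torsion free, and so is its $\ell$-adic completion $\widehat\cP$. We write $\widehat\cP$ additively. For $f:\Z^2\to\Z$ of period $d$ put
\[
\h(f)=\prod_{a\ge1}\ \prod_{b\bmod d}(1-q^{a/d}\zeta_d^b)^{f(a,b)}\in\cP .
\]
This does not depend on the period, and $\h(p_*f)=\h(f)$. By continuity $\h$ extends, with values in $\widehat\cP$, to functions $\Z^2\to\Z_\ell$ which are periodic modulo every power of $\ell$.

For $g\in\SL_2(\Z)$ and $P\in\Z[x_1,x_2]$ homogeneous of degree $k$, put $\h_{g,P}(\phi)=\h((\phi\circ g)P)$. Since $(p_*\psi)P=p^kp_*(\psi P)$, this is a homomorphism $\cU_N\to\widehat\cP$.

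Let $\bar C_d=C_d/\ell$. It is the tensor product of the spaces $\bar C_{p^j}$ for $p^j\|d$. Define
\[
C_{p^j}^\new=\bar C_{p^j}/(\bar C_{p^{j-1}}+p_*\bar C_{p^{j-1}})\quad(p^j\ne\ell),\qquad C_\ell^\new=\bar C_\ell/\ell_*\bar C_1,
\]
and $C_d^\new=\bigotimes_{p^j\|d}C^\new_{p^j}$. Let $\mathcal D$ be the set of divisors of $N$ if $\ell\nmid N$. If $\ell\mid N$, let it be the set of those divisors which are multiples of $\ell$.

\begin{proposition}\label{prop:half}
If $\phi\in\cU_N$ and $\h_{g,P}(\phi)\in\ell^s\widehat\cP$ for all $g$ and $P$, then $\phi\in\ell^s\cU_N$. The module $\cU_N$ is free of rank $\sum_{d\in\mathcal D}\dim C_d^\new$.
\end{proposition}

\begin{proof}
For $d\in\mathcal D$ let $\mathrm{Fil}_d$ be the image in $\cU_N/\ell$ of the spaces $\bar C_{d'}$ with $d'\in\mathcal D$ and $d'\le d$. The relations in $\cU_N$ show that $\bar C_d\to\mathrm{Fil}_d/\mathrm{Fil}_{<d}$ factors through $C_d^\new$. We prove the following claim.

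\emph{Let $\phi=\sum_{d'\le d}\phi_{d'}$ with $\phi_{d'}\in\bar C_{d'}$, and suppose that all $\h_{g,P}(\phi)$ vanish modulo $\ell$. Then $\phi_d$ is zero in $C_d^\new$.}

By induction on $d$ the claim gives the case $s=1$. It also identifies the graded pieces with the $C^\new_d$. As $\widehat\cP$ is torsion free, the case of general $s$ follows. Then the $\h_{g,P}$ are jointly injective, so $\cU_N$ is free.

Let $\tilde d=\operatorname{lcm}(d,\ell)$. The function $(\phi_{d'}\circ g)P$ has period $\operatorname{lcm}(d',\ell)$ modulo $\ell$, and this is less than $\tilde d$ for $d'<d$. So $\h_{g,P}(\phi)$ is represented by a series $1-A\,q^{1/\tilde d}+\cdots$ with
\[
A\equiv\sum_{b\bmod\tilde d}\phi_d(g(1,b))\,P(1,b)\,\zeta_{\tilde d}^{\,b}\pmod\ell .
\]
This series has an $\ell$-th root in $\cP$, so $A\in\ell\Z[\zeta_{\tilde d}]$.

The map which sends $\phi_d$ to the family of all these sums modulo $\ell$ is a tensor product of the analogous maps for the primes dividing $\tilde d$. The polynomial $P$ enters only in the factor at $\ell$. It suffices to show that the kernel of each factor maps to zero in $C_{p^j}^\new$. We use that $\sum_bf(b)\zeta_{p^j}^b=0$ in $\Z[\zeta_{p^j}]/\ell$ if and only if $f$ has period $p^{j-1}$ modulo $\ell$.

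Let $\phi$ lie in the kernel of the factor at $p^j\|d$, where we take $P=x_1^k$ if $p=\ell$. Then $\phi(y+p^{j-1}y')=\phi(y)$ whenever $\det(y,y')\equiv1\bmod p^j$. If $j\ge2$, the admissible $y'$ span $\F_p^2$, so $\phi$ has period $p^{j-1}$ on primitive vectors. If $j=1$, then $\phi$ is constant on each affine line missing $0$, and hence on $\F_p^2\setminus0$. For $p^j\ne\ell$ this is what we need. For $p^j=\ell$, the choice $P=x_2^k$ shows that the constant is zero, because $b\mapsto b^k$ is not constant on $\F_\ell$. The same choice shows that the factor at $\ell$ is injective when $\ell\nmid d$.
\end{proof}

\begin{corollary}\label{cor:S}
If $\ell$ is odd or $4\mid N$, then $S(N)=\E(C_N)$.
\end{corollary}

\begin{proof}
This is clear for odd $\ell$. Let $\ell=2$ and $n\ge2$. Filter $\cU_N/2$ by the images of $\sum_{d'\le d}\bar C_{2^nd'}$, where $d$ and $d'$ run through the odd divisors of $N$. The graded pieces are quotients of $(\bar C_{2^n}/2_*\bar C_{2^{n-1}})\otimes C_d^\new$. The first factor is the space of functions on primitive vectors modulo $2^n$, and it has dimension $\sum_{j=1}^n\dim C_{2^j}^\new$. By the rank formula the quotient maps are isomorphisms.

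Now $-1$ acts freely on these primitive vectors. So $\cU_N/2$, and therefore $\cU_N$, is free over the group ring of the involution $*$. Hence every element of $\cU_N^+$ has the form $\psi+\psi^*$.
\end{proof}

\subsection{Divisibility of Eisenstein classes}

\begin{proposition}\label{prop:sat}
If $\psi\in C_N$ and $\E(\psi)\in\ell^sL_\geo(N)$, then $\psi+\psi^*\in\ell^s\cU_N$. Consequently $L_\geo(N)\subset S(N)$, and $\E$ is injective on $\cU_N^+$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:half} we must show that $\h_{g,P}(\psi+\psi^*)\in\ell^s\widehat\cP$. The hypothesis is stable under $\SL_2(\Z)$, so we may take $g=1$. For this statement we may replace $N$ by $\ell N$, and then use \eqref{eq:psi0} to arrange $\psi(0)=0$.

Choose $c\equiv1\bmod N$ and put $\kappa=c^2-c^{-k}$. Let $\ell^f$ kill the torsion of $H^1(\Gamma(N),M)$, and put $r=f+s+\ord_\ell\kappa$ and $d=\ell^rN$. By \eqref{eq:kings} the class $\ell^f\sum\psi(t)\,{}_ce_k(t)$ is divisible by $\ell^r$ in $H^1(\Gamma(N),M)$. Choose integers $m(v)\equiv\ell^f\psi(v)P(v)\bmod\ell^r$ for $0\ne v\in(\Z/d\Z)^2$. By \eqref{eq:soule} the unit
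\[
\theta=\prod_v{}_c\vartheta(v/d)^{m(v)}
\]
is the $\ell^r$-th power of a modular unit for $\Gamma(d)$.

We divide $q$-expansions by their leading terms. Kato's product formula \cite[1.10]{Ka04} is
\begin{equation}\label{eq:kato}
{}_c\vartheta(z)=q^{\frac{c^2-1}{12}}(-q_z)^{\frac{c-c^2}2}\frac{\gamma_q(q_z)^{c^2}}{\gamma_q(q_z^c)},\qquad
\gamma_q(y)=\prod_{i\ge0}(1-q^iy)\prod_{i\ge1}(1-q^i/y).
\end{equation}
It shows that ${}_c\vartheta(v/d)$ has the expansion $\h\bigl(c^2(\delta_v+\delta_{-v})-\delta_{cv}-\delta_{-cv}\bigr)$, where the $\delta$'s have period $d$. So the expansion of $\theta$ lies in $\cP$. Modulo $\ell^r$-th powers it equals $\ell^f\kappa\,\h_{1,P}(\psi+\psi^*)$.

The expansion of the $\ell^r$-th root of $\theta$ has coefficients in $\Q(\zeta_d)$. Its denominators are bounded, because it is a modular unit for a congruence subgroup \cite[Ch.~4]{KL81}. By Gauss's lemma it lies in $\cP$. Thus $\ell^f\kappa\,\h_{1,P}(\psi+\psi^*)\in\ell^r\widehat\cP$, which proves the first assertion.

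For $\xi\in L_\geo(N)$ write $\ell^s\xi=\E(\psi)$. Then $\psi+\psi^*=\ell^s\phi$, where $\phi\in\cU_N^+$ because $\cU_N$ is free. So $\xi=\frac12\E(\phi)$. If $\phi\in\cU_N^+$ and $\E(\phi)=0$, then $2\phi$ is divisible by every power of $\ell$, so $\phi=0$.
\end{proof}

\section{The lattice of integral classes}

We now prove Theorems \ref{thm:main} and \ref{thm:two}. For $\ell^n\ge3$, Theorem \ref{thm:main} follows at once from Proposition \ref{prop:sat} and Corollaries \ref{cor:S} and \ref{cor:cong}. The cases $\ell^n=1$ and $\ell^n=2$ remain.

\subsection{The primes not dividing $N$}

Here $G=\GL_2(\Z_\ell)$. Let $\xi\in S(N)$. Its pull-back to $Y(\ell^2N)$ lies in $S(\ell^2N)=\E(C_{\ell^2N})$. By Corollary \ref{cor:cong}, $\bar\xi$ vanishes on the kernel of $\Pi\to G$, so it is inflated from $G$. In particular it does not depend on the level structure, and its residue $r(\xi)\in\Q_\ell/\Z_\ell$ is the same at all cusps.

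\begin{proposition}\label{prop:hecke}
If $\ell\nmid N$, $\xi\in S(N)$ and $r(\xi)=0$, then $\xi\in L(N)$.
\end{proposition}

\begin{proof}
Let $Y_m$ classify the cyclic isogenies $\varphi:\cE_1\to\cE_2$ of degree $\ell^m$ between curves with compatible level $N$ structures. Let $\pi_1,\pi_2:Y_m\to Y(N)$ be the two projections, and put $T_m=\pi_{2*}\varphi_*\pi_1^*$.

We first show that $T_mL(N)=L(N)$. Fix a cusp for $\cE_2$. Above it there is exactly one cusp of $Y_m$ at which $\varphi$ is bijective on the quotients $\Z_\ell$ of the Tate modules. At this cusp $\ker\varphi=\mu_{\ell^m}$ and $\pi_1$ is unramified, and passing to its image under $\pi_1$ permutes the cusps of $Y(N)$. The other cusps of $Y_m$ contribute multiples of $\ell^k$ to the residue. So $T_m$ acts on residues by an integral matrix which is a signed permutation matrix modulo $\ell$. Its determinant is a unit and it preserves $L(N)$, so $T_mL(N)=L(N)$. It therefore suffices to show that $T_m\bar\xi=0$ for some $m$.

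Represent $\bar\xi$ by a cocycle $b:\GL_2(\Z/\ell^s\Z)\to W[\ell^s]$ with $s\ge1$, and let $m\ge2s$. On $Y_m$ put $A_1=\ker\varphi\cap\cE_1[\ell^s]$ and $A_2=\varphi(\cE_1[\ell^s])\cong\cE_1[\ell^s]/A_1$. Modulo $\ell^s$ the map $\varphi_*$ is the projection onto $A_2^{\otimes k}(1)$. Hence $\varphi_*b$ is a cocycle on the Borel subgroup stabilizing $A_1$, with values in this module of rank one. Its restriction to the unipotent radical is given by the residue, and so is zero. Thus $\varphi_*b$ comes from the diagonal torus.

The two diagonal characters are those of $A_2$ and of $A_1\cong\Hom(A_2,\mu_{\ell^s})$. So $\varphi_*\pi_1^*\bar\xi$ is the pull-back of a class killed by $\ell^s$ on the curve classifying $(\cE_2,A_2)$. The degree of $Y_m$ over this curve is $\ell^{m-s}$, and the trace is therefore zero.
\end{proof}

A geometrically integral class lies in $S(N)$ and has integral residues. We conclude that for $\ell\nmid N$
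\[
L(N)=L_\geo(N)=\{\xi\in S(N)\mid\res_\infty\xi\in\Z_\ell\}.
\]
This contains Theorem \ref{thm:two}(1). The polynomial $(B_{k+2}(X)-B_{k+2})/(k+2)$ computes sums of powers, so it maps $\Z_\ell$ to $\Z_\ell$. By \eqref{eq:res},
\begin{equation}\label{eq:r}
r(\E(\psi))=N^{k+1}\frac{B_{k+2}}{k+2}\sum_t\psi(t)\pmod{\Z_\ell}.
\end{equation}
Together with Corollary \ref{cor:S}, this completes the proof of Theorem \ref{thm:main}. \qed

\subsection{The prime $2$ for $N=2N_0$}

We say that a cusp of $Y(N)$ has \emph{type} $u$ if $u$ spans $\mu_2\subset\cE[2]$ there. At a cusp of type different from $u$, the curve $\cE_u$ has Tate parameter $\pm q^{1/2}$. There the map to $Y(N_0)$ is unramified, and $\varphi_u$ is the identity on the quotient $\Z_2$. At a cusp of type $u$ the parameter is $q^2$, the ramification index is $4$, and $\varphi_u$ acts on the quotient by $2$. So $\rho_u$ multiplies residues by $1$ in the first case and by $2^{k+2}$ in the second. Comparing residues, we get
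\[
\rho_u\E(\psi)=\E(1_{H_u}\psi)\qquad(\psi\in C_{N_0}).
\]

Consider the map $\cU_{N_0}^3\to\cU_N$, $(\phi_u)\mapsto\sum1_{H_u}\phi_u$. It commutes with $*$. It is surjective modulo $2$, because functions supported on $2\Z^2$ vanish in $\cU_N/2$. Both sides are free of the same rank by Proposition \ref{prop:half}, so it is an isomorphism. With Proposition \ref{prop:sat} we obtain
\[
L_\geo(N)\subset S(N)=\bigoplus_u\rho_uS(N_0).
\]

Let $\xi=\sum\rho_u\xi_u\in L_\geo(N)$ and put $r_u=r(\xi_u)$. The residues of $\xi$ are integral, so $r_{u'}+r_{u''}+2^{k+2}r_u=0$ whenever $u,u',u''$ are distinct. Subtracting these equations shows that all $r_u$ have a common value $r$, and then $2r=0$. By Proposition \ref{prop:hecke}, the homomorphism
\[
r:L_\geo(N)\to\tfrac12\Z/\Z
\]
has kernel $\bigoplus\rho_uL(N_0)$, which is contained in $L(N)$. Theorem \ref{thm:two}(2) now follows from the next two lemmas.

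\begin{lemma}
If $k+2$ is a power of $2$, then $\xi_0\in L(N)$ and $r(\xi_0)=\frac12$.
\end{lemma}

\begin{proof}
Let $u$ run through $(1,0),(0,1),(1,1)$. By Theorem \ref{thm:polar} the polar part of $\xi_0$ takes the value $\pm N^{-1}(k+2)\sum_uF_z(u)$ on a cycle $z$, and $F_z\in\cF$ by Lemma \ref{lem:F}. For $F=x_1^ix_2^j/\gcd(i,j)$, the number $(k+2)\sum_uF(u)$ is $2$ if $ij=0$, and $(k+2)/\gcd(i,j)$ otherwise. It is always even, so $\xi_0$ is integral.

In $\cU_N/2$ one has $\delta_u=1_{H_u}\psi_u$, where $\psi_u$ is the characteristic function of $u+N_0\Z^2$. So the components of $\xi_0$ have the form $(k+2)\E(\psi_u+2\psi_u')$ with $\psi_u'\in C_{N_0}$. Since $\ord_2B_{k+2}=-1$, formula \eqref{eq:r} gives $r=\frac12$.
\end{proof}

\begin{lemma}
If $k+2$ is not a power of $2$, then $r$ vanishes on $L_\geo(N)$.
\end{lemma}

\begin{proof}
Suppose $r(\xi)=\frac12$. Then $2\xi_u$ is integral, so $\bar\xi_u$ is represented by a cocycle on $\GL(H_u\otimes\Z_2)$ with values in the $2$-torsion. Modulo $2$, the image of $\varphi_{u*}$ is spanned by $u^{\otimes k}$. So $\bar\xi$ is represented on $G$ by $\frac12\sum_u\chi_u\otimes u^{\otimes k}$. Here $\chi_u$ is a homomorphism to $\Z/2\Z$ from the stabilizer of $u$ in $\GL_2(\Z_2)$.

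Put $\nu_1(x)=(x_1,x_2+2x_1)$ and $\nu_2(x)=(x_1+2x_2,x_2)$. If $u_i\ne0$, then $\chi_u(\nu_i)=1$, because $r_u=\frac12$. If $u_i=0$, then $\nu_i$ is a square in the stabilizer of $u$, so $\chi_u(\nu_i)=0$. The element $-1$ is a square in each stabilizer, since $\left(\begin{smallmatrix}1&-1\\2&-1\end{smallmatrix}\right)^2=-1$. Omitting $dx_1\wedge dx_2$ from the notation, we find that $\bar\xi$ takes the value
\[
\tfrac12\bigl(P_1(1,0)+P_1(1,1)+P_2(0,1)+P_2(1,1)\bigr)
\]
on a cycle $\nu_1\otimes P_1+\nu_2\otimes P_2+(-1)\otimes P_3$. We exhibit such a cycle with value $\frac12$, which contradicts $\xi\in L_\geo(N)$.

For odd $k$ take $P_1=x_1^{k-1}x_2$, $P_2=0$ and $P_3=x_1^k$.

For even $k$ let $i$ be the largest power of $2$ dividing $k+2$, and let $j=k+2-i$. Then $j/i$ is even and positive. Take $P_3=0$ and
\[
P_1=x_1^{i-2}(2x_1)^jB_j\Bigl(\frac{x_2}{2x_1}\Bigr),\qquad P_2=-\frac ji\,x_2^{j-2}(2x_2)^iB_i\Bigl(\frac{x_1}{2x_2}\Bigr).
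\]
These polynomials are $2$-integral, and $P_2$ is divisible by $2$. They define a cycle, because $(\nu_1^*-1)P_1=2jx_1^{i-1}x_2^{j-1}=-(\nu_2^*-1)P_2$. Finally,
\[
P_1(1,0)+P_1(1,1)=2^j\bigl(B_j+B_j(\tfrac12)\bigr)=2B_j
\]
is a $2$-adic unit.
\end{proof}

\section{Two applications}

\subsection{Proof of Theorem \ref{thm:cusp}}

Restriction to $K_\infty=K(\mu_{\ell^\infty})$ is injective on $H^1(K,\Q_\ell(k+1))$, so we may compute over $K_\infty$. At the tangential base point, the Kummer class of a series in fractional powers of $q$ becomes the Kummer class of its leading coefficient. By \eqref{eq:kato}, the leading coefficient of ${}_c\vartheta((a',b')/d)$ is a root of unity if $a'\not\equiv0\bmod d$. Otherwise it is a root of unity times $(1-\zeta)^{c^2}/(1-\zeta^c)$, where $\zeta=\zeta_d^{b'}$. The roots of unity of $K_\infty$ are $\ell$-divisible.

Take $c\equiv1\bmod N$. By \eqref{eq:soule}, $\val_\infty{}_ce_k(a,b)$ is zero for $a\ne0$, and equals $(c^2-c^{-k})\tilde c_{k+1}(\zeta_N^b)$ for $a=0$. With \eqref{eq:kings} this gives the first formula.

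Let $\ell^n\ge3$. By Theorem \ref{thm:main} and \eqref{eq:psi0}, every integral class is $\E(\psi)$ with $\psi\in C_N$ and $\psi(0)=0$. This proves the inclusion.

Suppose moreover that $N\ne\ell^n$. Condition (a) depends only on the points modulo $\ell^n$. So the classes $\E(0,b)-\E(\ell^n,b)$ and $\E(1+\ell^n,0)-\E(1,0)$ are integral. The former have the values $\tilde c_{k+1}(\zeta_N^b)$, and the latter has the value $0$. It remains to see that the latter has a unit as residue. For $0\le a<N$, the right side of \eqref{eq:res} is
\[
\frac{a^{k+2}}{N(k+2)}-\frac{a^{k+1}}2+\sum_{j=2}^{k+2}\binom{k+1}{j-1}\frac{B_j}jN^{j-1}a^{k+2-j}.
\]
The coefficients in the last sum are $\ell$-integral by the theorem of von Staudt and Clausen. When $a$ passes from $1$ to $1+\ell^n$, the first term changes by a unit and the others change by multiples of $\ell$. \qed

\subsection{Integral Eisenstein symbols}

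Let $\cE^k$ be the $k$-fold fibre power of $\cE$. For $\Q$-valued $\psi$, Beilinson's Eisenstein symbol \cite{Be86} is a class $\E_{\mathcal M}(\psi)\in H^{k+1}_{\mathcal M}(\cE^k,\Q(k+1))$. We normalize it so that its $\ell$-adic realization is the image of $\E(\psi)$ for every $\ell$.

\begin{corollary}
If $\E(\psi)$ is integral for every $\ell$, then $\E_{\mathcal M}(\psi)$ lifts to $H^{k+1}_{\mathcal M}(\cE^k,\Z(k+1))$. This applies when $4\mid N$ and $\psi$ is a $\Z$-valued function which satisfies the conditions of Theorem \ref{thm:main} at all primes.
\end{corollary}

\begin{proof}
Let $\pi:\cE\to Y(N)$ be the structure map. The unit section splits $\tau_{\le1}R\pi_*\Z_\ell(1)$ as $\Z_\ell(1)\oplus\sH[-1]$. Hence the map
\[
H^1(Y(N),\TSym^k\sH(1))\to H^{k+1}(\cE^k,\Z_\ell(k+1))
\]
is defined integrally. So the image of $\E_{\mathcal M}(\psi)$ in $H^{k+1}_{\mathcal M}(\cE^k,\Q/\Z(k+1))$ has trivial \'etale realization. By the Beilinson--Lichtenbaum conjecture, proved in \cite{Vo11}, motivic and \'etale cohomology of a smooth variety with coefficients in $\Q/\Z(j)$ agree in degrees at most $j$. This image is therefore zero, and the class lifts.
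\end{proof}

\end{document}
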